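\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\M}{\mathfrak{m}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\oW}{\overline{W}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\up}[2]{{}^{#1}#2}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\title[Net subgroups in Chevalley groups]{Net subgroups in Chevalley groups:\\ normality without a subsystem}
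\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be a net of ideals of a commutative ring, indexed by the roots of a Chevalley group. Gvozdevsky proved that the extended elementary subgroup $\hE(\sigma)$ is normal in the stabiliser $S(\sigma)$ of the Lie algebra of the net, provided that $\sigma$ consists of unit ideals on a large subsystem and certain structure constants are invertible. We prove normality for every net. We also show that the ordinary elementary subgroup $E(\sigma)$ is normal if no root system attached to $\sigma$ at a prime ideal has a component of type $A_1$. In that case the quotient of the net subgroup by $E(\sigma)$ is nilpotent-by-abelian over finite-dimensional rings. This condition is necessary for either conclusion to persist under base change. For the remaining nets, nilpotency is restored by one more explicit family of generators.
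\end{abstract}

\maketitle

\section{Introduction}

Overgroups of a large subsystem subgroup $E(\Delta,R)$ in a Chevalley group $G(\Phi,R)$ are described in terms of nets of ideals; see \cite{BV} for the general linear group and \cite{G2A1} for exceptional groups. Each overgroup lies between the elementary subgroup $E(\sigma)$ of a net $\sigma$ and the stabiliser $S(\sigma)$ of a Lie algebra $L(\sigma)$. To make use of such a description, one needs to know whether the first group is normal in the second, and what the quotient looks like.

Gvozdevsky \cite{Gv} studied these questions under the following condition.
\begin{equation}\tag{$*$}
\parbox{0.86\textwidth}{There is a subsystem $\Delta\subset\Phi$ such that $\sigma_\alpha=R$ for $\alpha\in\Delta$, and every $\gamma\in\Phi\setminus\Delta$ admits $\alpha\in\Delta$ with $\alpha+\gamma\in\Phi$ and with the structure constant $c_{\alpha,\gamma}$ invertible in $R$.}
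\end{equation}
He enlarged $E(\sigma)$ to a group $\hE(\sigma)$ by adjoining transvections from the root subgroups $\SL_2$, and his main theorem says that $\hE(\sigma)$ is normal in $S(\sigma)$. If moreover $\Delta$ has no components of type $A_1$ and $R$ has finite Bass--Serre dimension, he showed that $G(\sigma)/E(\sigma)$ is nilpotent-by-abelian, where $G(\sigma)\le S(\sigma)$ is the net subgroup. These results are modelled on Taddei's normality theorem \cite{Taddei} and on the nilpotency of $K_1$, due to Bak \cite{Bak} and Hazrat--Vavilov \cite{HV}.

Normality is also known for a family of nets that contain no unit ideals, namely the constant nets $\sigma_\alpha=I$. It was proved by Nica \cite{Nica} for $\SL_n$, and by Vavilov and Zhang \cite[Theorem~3]{VZ} for Chevalley groups, with restrictions on $R$ in types $C_l$ and $G_2$. In another direction, Voronetsky \cite{V1,V2} has extended normality, and a form of the nilpotency theorem, to reductive groups of local isotropic rank at least $2$. Net subgroups are in general not groups of points of reductive group schemes, so those theorems do not apply to them.

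Here we treat all nets over all commutative rings. First, we remove $(*)$ from the normality theorem (Theorem~\ref{normal}). The definitions of $\hE(\sigma)$ and $S(\sigma)$ are extended for this purpose; under $(*)$ they give the groups of \cite{Gv}.

Next, we find out when the extra generators are needed. At each prime ideal $\p$ the net determines a root subsystem $\Delta_\p$, possibly empty. We call a root \emph{isolated} if it belongs to a component of type $A_1$ of some $\Delta_\p$. Our central result, Theorem~\ref{main}, says that only isolated roots require extra generators. Thus $E(\sigma)$ itself is normal in $S(\sigma)$ for every net without isolated roots. For such nets the nilpotency theorem holds as well, and for arbitrary nets it holds after one more family of generators is adjoined (Theorem~\ref{nilpotent}).

Finally, the absence of isolated roots is the exact condition for these properties of $E(\sigma)$ to hold over all $R$-algebras (Theorem~\ref{sharp}). We also give a counterexample to a suggestion of Vavilov, recorded in \cite[\S2.7]{Gv}, that the normal closure of $E(2,R)$ in $\SL(2,R)$ could replace the transvections.

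Notation is fixed in \S\ref{notation} and the theorems are stated in \S\ref{statements}. They are proved in \S\S\ref{sec:local}--\ref{sec:sharp}, and \S\ref{examples} contains two examples.

\section{Basic notation}\label{notation}

\subsection{Chevalley groups}
Rings are commutative with unity. Let $\Phi$ be a reduced irreducible root system; rank one is allowed, and we put $C_1=A_1$, $C_2=B_2$. Let $G$ be a Chevalley--Demazure group scheme of type $\Phi$ with an arbitrary weight lattice, $T$ its split maximal torus, and $x_\alpha(\xi)$ the root elements. We write $G(R,I)$ for the kernel of $G(R)\to G(R/I)$. Let $\oW$ be the group of $\Z$-points of the normaliser of $T$. It acts on $\Phi$ through the Weyl group, and we identify its elements with their images in $G(R)$.

We put $\up{g}{h}=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The localisation maps $R\to R_s=R[s^{-1}]$ and $R\to R_\p$, and all maps induced by them, are denoted by $F_s$ and $F_\p$.

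\subsection{Nets of ideals and isolated roots}
A \emph{net} in $R$ is a family of ideals $\sigma=(\sigma_\alpha)_{\alpha\in\Phi}$ such that $\sigma_\alpha\sigma_\beta\sub\sigma_{\alpha+\beta}$ whenever $\alpha,\beta,\alpha+\beta\in\Phi$. Nothing else is required. For an $R$-algebra $A$ the ideals $\sigma_\alpha A$ form a net $\sigma A$. A closed subset $\Sigma\sub\Phi$ defines a net $\sigma^\Sigma$, equal to $R$ on $\Sigma$ and to $0$ elsewhere.

\begin{lem}\label{sums}
Let $\gamma=\beta_1+\dots+\beta_k$, where $\gamma$ and all $\beta_i$ are roots. Then $\sigma_{\beta_1}\cdots\sigma_{\beta_k}\sub\sigma_\gamma$. If $k>|\Phi|$, then some nonempty subfamily of the $\beta_i$ has zero sum.
\end{lem}

\begin{proof}
We have $(\gamma,\beta_i)>0$ for some $i$, so $\gamma-\beta_i$ is a root or zero. Continue subtracting until zero is reached. After renumbering we get $j\le k$ such that $\beta_1$, $\beta_1+\beta_2$, \dots, $\beta_1+\dots+\beta_j=\gamma$ are roots. This gives the inclusion. If $j<k$, the remaining roots have zero sum. If $j=k>|\Phi|$, two of the partial sums coincide.
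\end{proof}

For a prime ideal $\p$ put
\[
\Sigma_\p=\{\alpha\in\Phi:\sigma_\alpha\not\sub\p\},\qquad \Delta_\p=\Sigma_\p\cap-\Sigma_\p .
\]
Both sets are closed, and $\Delta_\p$ is a subsystem. A root $\alpha$ is \emph{isolated} for $\sigma$ if $\{\pm\alpha\}$ is an irreducible component of $\Delta_\p$ for some $\p$. Equivalently, $\alpha$ is not isolated if and only if $\sigma_\alpha\sigma_{-\alpha}$ lies in the radical of $\sum\sigma_\beta\sigma_{-\beta}$, where $\beta\ne\pm\alpha$ runs over the roots not orthogonal to $\alpha$. A root that is isolated for $\sigma A$ is isolated for $\sigma$.

\subsection{Lie algebras and net subgroups}
Let $L=D\oplus\bigoplus_\alpha Re_\alpha$ be the Lie algebra of the \emph{adjoint} group of type $\Phi$ over $R$. Thus $D$ is the coweight lattice tensored with $R$. The group $G(R)$ acts on $L$. Put $L(\sigma)=D\oplus\bigoplus_\alpha\sigma_\alpha e_\alpha$ and
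\begin{align*}
S(\sigma)&=\{g\in G(R):\up{g}{L(\sigma)}=L(\sigma)\},\\
E(\sigma)&=\langle x_\alpha(\xi):\alpha\in\Phi,\ \xi\in\sigma_\alpha\rangle,\\
G(\sigma)&=\{g\in G(R):F_\p(g)\in T(R_\p)E(\sigma R_\p)\text{ for all primes }\p\},\\
\oW(\sigma)&=\{n\in\oW:\sigma_{n\alpha}=\sigma_\alpha\text{ for all }\alpha\}.
\end{align*}
In \cite{Gv} the stabiliser is taken in the Chevalley algebra, where $D$ comes from the coroot lattice. We denote that stabiliser by $S_0(\sigma)$; the two are compared in Theorem~\ref{local}.

All these groups are functorial with respect to $R\to A$, $\sigma\mapsto\sigma A$. The group $S(\sigma)$ contains $T(R)$ and $\oW(\sigma)$, and by Lemma~\ref{sums} it contains $E(\sigma)$. Membership in a submodule can be checked locally, hence so can membership in $S(\sigma)$ or $S_0(\sigma)$. In particular, $G(\sigma)\le S(\sigma)$.

\subsection{Two families of matrices in $\SL_2$}
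Let $x_+(\xi)$ and $x_-(\xi)$ be the upper and lower elementary matrices. They generate the subgroup $E(2,R)$ of $\SL(2,R)$. Let $\ph_\alpha\colon\SL_2\to G$ be the homomorphism with $\ph_\alpha(x_\pm(\xi))=x_{\pm\alpha}(\xi)$.

We write columns as pairs. For a column $v=(\zeta,\eta)$ let $v^*$ be the row $(-\eta\ \ \zeta)$, and put
\[
t(v,\xi)=e+\xi vv^*=\begin{pmatrix}1-\xi\zeta\eta&\xi\zeta^2\\-\xi\eta^2&1+\xi\zeta\eta\end{pmatrix}.
\]
This transvection is additive in $\xi$. Also $t((1,0),\xi)=x_+(\xi)$ and $t((0,1),\xi)=x_-(-\xi)$.

For an integer $m\ge2$, columns $v,w$ and scalars $p,\xi$ put
\begin{equation}\label{defd}
\begin{split}
d_m(v,w,p,\xi)&=t(v+p^mw,\,\xi/p)\;t(v,-\xi/p)\\
&=e+\xi p^{m-2}(vw^*+wv^*+p^mww^*)(pe-\xi vv^*).
\end{split}
\end{equation}
The second expression has no denominators, so it defines an element of $\SL(2,R)$ for every $p\in R$. Identities for $d_m$ may be checked with generic parameters, using the first expression. For $y\in\GL(2,R)$ and $c\in R^*$ we have
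\begin{align}
\up{y}{t(v,\xi)}&=t(yv,\xi/\det y),& \up{y}{d_m(v,w,p,\xi)}&=d_m(yv,yw,p,\xi/\det y),\label{conj}\\
t(v,\xi)&=t(cv,c^{-2}\xi),& d_m(v,w,p,\xi)&=d_m(cv,c^{1-3m}w,c^3p,c\xi).\label{scale}
\end{align}

Write $t_\alpha=\ph_\alpha\circ t$ and $d_{m,\alpha}=\ph_\alpha\circ d_m$. Let $V_\alpha$ be the module of columns $(\zeta,\eta)$ with $\zeta\in R$ and $\eta\in\sigma_{-\alpha}$. We define
\begin{align*}
\hE(\sigma)&=\langle t_\alpha(v,\xi):\alpha\in\Phi,\ v\in V_\alpha,\ \xi\in\sigma_\alpha\rangle,\\
\tE_m(\sigma)&=\langle\hE(\sigma),\ d_{m,\alpha}(v,w,p,\xi):\alpha\in\Phi,\ v,w\in V_\alpha,\ p\in R,\ \xi\in\sigma_\alpha\rangle.
\end{align*}

\begin{lem}\label{chain}
If $y\in\SL(2,R)$, $y_{12}\in\sigma_\alpha$ and $y_{21}\in\sigma_{-\alpha}$, then $\ph_\alpha(y)\in G(\sigma)$. Consequently,
\[
E(\sigma)\le\hE(\sigma)\le\tE_m(\sigma)\le G(\sigma)\le S(\sigma).
\]
\end{lem}

\begin{proof}
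We may assume that $R$ is local. If $y_{11}$ is a unit, then
\[
y=x_-(y_{21}/y_{11})\diag(y_{11},y_{11}^{-1})\,x_+(y_{12}/y_{11}).
\]
Otherwise $y_{12}$ and $y_{21}$ are units, so $\sigma_{\pm\alpha}=R$, and we use $\SL(2,R)=E(2,R)$.
\end{proof}

\section{Statements of the main results}\label{statements}

Unless otherwise stated, $R$ is an arbitrary ring and $\sigma$ is an arbitrary net in it.

\begin{thm}\label{local}
\begin{enumerate}
\item If $J$ is the Jacobson radical of $R$, then $S(\sigma)\cap G(R,J)$ is generated by $T(R)\cap G(R,J)$ and the elements $x_\alpha(\xi)$ with $\xi\in\sigma_\alpha\cap J$.
\item If $R$ is local, then $S(\sigma)=T(R)E(\sigma)\oW(\sigma)$.
\item We have $S_0(\sigma)=S(\sigma)$ if $\Phi$ is not of type $C_l$, or $2\in R^*$, or $(*)$ holds.
\item The subgroup $G(\sigma)$ is normal in $S(\sigma)$. If $R$ is Noetherian, it has finite index.
\end{enumerate}
\end{thm}

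\begin{thm}\label{normal}
The subgroups $\hE(\sigma)$ and $\tE_m(\sigma)$, $m\ge2$, are normal in $S(\sigma)$.
\end{thm}

\begin{thm}\label{main}
If a root $\alpha$ is not isolated, then $t_\alpha(v,\xi)\in E(\sigma)$ for all $v\in V_\alpha$ and $\xi\in\sigma_\alpha$. In particular, if $\sigma$ has no isolated roots, then $E(\sigma)=\hE(\sigma)$, and this group is normal in $S(\sigma)$.
\end{thm}

For the constant net $\sigma_\alpha=I$ each $\Delta_\p$ is either $\Phi$ or empty, and $L(\sigma)=D+IL$. Hence the normality theorem of Nica and Vavilov--Zhang needs no restrictions on the ring.

\begin{cor}
If $\Phi$ has rank at least $2$ and $I$ is an ideal of $R$, then the subgroup $\langle x_\alpha(\xi):\alpha\in\Phi,\ \xi\in I\rangle$ is normal in the preimage of $T(R/I)$ in $G(R)$.
\end{cor}

\begin{thm}\label{nilpotent}
Let $R$ have Bass--Serre dimension at most $k<\infty$.
\begin{enumerate}
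\item For every $m\ge2$ the derived subgroup of $G(\sigma)/\tE_m(\sigma)$ is nilpotent of class at most $k$.
\item If $\sigma$ has no isolated roots, the same holds for $G(\sigma)/E(\sigma)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
Suppose that $\Delta_\p$ has a component of type $A_1$. Let $K$ be the residue field at $\p$ and let $A=K[X,Y]$. Then $E(\sigma A)$ is not normal in $G(\sigma A)$, and $G(\sigma A)/\hE(\sigma A)$ contains a free group of infinite rank.
\end{thm}

\begin{cor}
The following conditions are equivalent:
\begin{enumerate}
\item $\sigma$ has no isolated roots;
\item $E(\sigma A)$ is normal in $S(\sigma A)$ for every $R$-algebra $A$;
\item $G(\sigma A)/\hE(\sigma A)$ is solvable for every $R$-algebra $A$ of finite Bass--Serre dimension.
\end{enumerate}
\end{cor}

\begin{rems}
\begin{enumerate}
\item Assume $(*)$. Then $\Delta\sub\Delta_\p$ for all $\p$, and a root $\gamma\in\Delta_\p\setminus\Delta$ lies in the same component of $\Delta_\p$ as the root $\alpha$ provided by $(*)$. So isolated roots can occur only in the $A_1$-components of $\Delta$. By Theorem~\ref{main}, $\hE(\sigma)$ is then generated by $E(\sigma)$ and the $t_\alpha(v,\xi)$ with $\alpha\in\Delta$, which is the definition in \cite{Gv}. Thus Theorems~\ref{normal} and~\ref{nilpotent} contain Theorems~3 and~5 of that paper.
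\item Theorems~\ref{main} and~\ref{nilpotent} go beyond \cite{Gv} even under $(*)$. For example, a root $\alpha$ in an $A_1$-component of $\Delta$ is not isolated as soon as the ideals $\sigma_\beta\sigma_{-\beta}$, with $\beta\neq\pm\alpha$ not orthogonal to $\alpha$, generate $R$.
\item In the case left out of Theorem~\ref{local}(3), Theorem~\ref{normal} can fail for $S_0(\sigma)$; see \S\ref{examples}. This is why we use the adjoint Lie algebra.
\end{enumerate}
\end{rems}

\section{The proof of Theorem~\ref{local}}\label{sec:local}

Part (1) is proved by Nakayama's lemma. Parts (2) and (4) are deduced from it along the lines of \cite{G2A1,Gv}.

\subsection*{Part (1)}
The big cell is an open neighbourhood of the unit section. Hence any $g\in G(R,J)$ can be written as $h\prod_{\gamma\in\Phi}x_\gamma(\xi_\gamma)$ with $h\in T(R)\cap G(R,J)$ and $\xi_\gamma\in J$. Suppose that $g\in S(\sigma)$. We have to show that $\xi_\gamma\in\sigma_\gamma$, and we may assume that $h=e$.

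Let $\tau_\gamma^{(k)}$ be the ideal generated by the monomials $\xi_{\beta_1}\cdots\xi_{\beta_j}$ with $j\ge k$ and $\beta_1+\dots+\beta_j=\gamma$. Every root is simple for some ordering, so there is a coweight $\lambda$ with $\gamma(\lambda)=1$. The coefficient of $e_\gamma$ in $\up{g}{\lambda}$ lies in $\sigma_\gamma$. By comparison of weights it is congruent to $-\xi_\gamma$ modulo $\tau_\gamma^{(2)}$. Thus
\begin{equation}\label{first}
\xi_\gamma-r_\gamma\in\sigma_\gamma\quad\text{for some }r_\gamma\in\tau_\gamma^{(2)}.
\end{equation}
If $\beta_1+\dots+\beta_k=\gamma$, then $\prod_i(\xi_{\beta_i}-r_{\beta_i})$ lies in $\sigma_\gamma$ by Lemma~\ref{sums}, and it is congruent to $\prod_i\xi_{\beta_i}$ modulo $\tau_\gamma^{(k+1)}$. Therefore $\tau_\gamma^{(k)}\sub\sigma_\gamma+\tau_\gamma^{(k+1)}$ for all $k\ge1$.

By the second assertion of Lemma~\ref{sums}, the ideal $\tau_\gamma^{(1)}$ is generated by the finitely many monomials with $j\le|\Phi|$, and $\tau_\gamma^{(|\Phi|+1)}\sub J\tau_\gamma^{(1)}$. So $\tau_\gamma^{(1)}\sub\sigma_\gamma+J\tau_\gamma^{(1)}$. Nakayama's lemma gives $\xi_\gamma\in\tau_\gamma^{(1)}\sub\sigma_\gamma$.

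\subsection*{Part (2)}
For a field $K$ and a closed set $\Sigma\sub\Phi$, let $H_\Sigma$ be the algebraic subgroup of $G_K$ generated by $T$ and the root subgroups with roots in $\Sigma$. It is smooth and connected. It is the semidirect product of a split reductive group with root system $\Sigma\cap-\Sigma$ and a normal unipotent subgroup with roots $\Sigma\setminus-\Sigma$; see \cite[\S3]{BT}. In particular, $\dim H_\Sigma=\dim T+|\Sigma|$, and $H_\Sigma(K)=T(K)E(\sigma^\Sigma)$ by the Bruhat decomposition.

\begin{lem}\label{field}
Over a field $K$ we have $S(\sigma^\Sigma)\sub H_\Sigma(K)\oW$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the scheme stabiliser of the subspace $L(\sigma^\Sigma)$. It contains $H_\Sigma$. Part (1), applied to the dual numbers over $K$, shows that the Lie algebra of $\mathcal S$ has dimension at most $\dim T+|\Sigma|$. Hence $\mathcal S$ is smooth with identity component $H_\Sigma$. So for $g\in\mathcal S(K)$ the split maximal torus $\up{g}{T}$ lies in $H_\Sigma$. Maximal split tori of a smooth connected affine $K$-group are conjugate under its $K$-points \cite[Theorem~C.2.3]{CGP}. Therefore $g$ is the product of an element of $H_\Sigma(K)$ and a $K$-point of the normaliser of $T$. The latter lies in $T(K)\oW$.
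\end{proof}

Let $R$ be local with maximal ideal $\M$, and let $g\in S(\sigma)$. Apply Lemma~\ref{field} to the reduction of $g$ and lift the first factor to $T(R)E(\sigma)$. This reduces the proof to the case $g=g_1n$ with $g_1\in G(R,\M)$ and $n\in\oW$. For $\xi\in\sigma_\alpha$ the coefficient of $e_{n\alpha}$ in $\up{g}{(\xi e_\alpha)}$ is $\xi$ times a unit. So $\sigma_\alpha\sub\sigma_{n\alpha}$ for all $\alpha$. As $n$ has finite order, $n\in\oW(\sigma)$. Hence $g_1\in S(\sigma)$, and part (1) applies to $g_1$.

\subsection*{Part (3)}
The choice of the lattice in $D$ was used only to obtain \eqref{first}. We check \eqref{first} for $g\in S_0(\sigma)$.

If $\Phi$ is not of type $C_l$, there is a coroot $\lambda$ with $\gamma(\lambda)=1$. If $2\in R^*$, use the coroot of $\gamma$. If $(*)$ holds, then \eqref{first} is trivial for $\gamma\in\Delta$. For $\gamma\notin\Delta$ take $\alpha$ as in $(*)$. The coefficient of $e_{\alpha+\gamma}$ in $\up{g}{e_\alpha}$ lies in $\sigma_{\alpha+\gamma}=\sigma_\gamma$ and is congruent to $\pm c_{\alpha,\gamma}\xi_\gamma$ modulo $\tau_\gamma^{(2)}$.

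So in each case part (2) holds for $S_0$ over all localisations $R_\p$. Since membership in both stabilisers is a local condition, they coincide.

\subsection*{Part (4)}
By part (2), $T(R_\p)E(\sigma R_\p)$ is a normal subgroup of finite index in $S(\sigma R_\p)$. Hence $G(\sigma)$ is normal in $S(\sigma)$.

Let $R$ be Noetherian. Let $\Theta$ be the finite set of primes that are minimal over one of the ideals $\sum_{\alpha\notin\Sigma}\sigma_\alpha$, $\Sigma\sub\Phi$. It suffices to show that if $g\in S(\sigma)$ satisfies the condition defining $G(\sigma)$ at the primes of $\Theta$, then it satisfies it at any prime $\p$. Choose $\p_1\in\Theta$ with $\p_1\sub\p$ and $\Sigma_{\p_1}=\Sigma_\p$. Write $F_\p(g)=g_1n$ with $g_1\in T(R_\p)E(\sigma R_\p)$ and $n\in\oW$. Over the residue field at $\p_1$ the element $n$ lies in $H_{\Sigma_\p}$, so it represents an element of the Weyl group of $\Delta_\p$. That group is generated by the images of the elements $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$, $\alpha\in\Delta_\p$. Hence $n\in T(R_\p)E(\sigma R_\p)$. \qed

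\section{Relative net subgroups}

Let $I$ be an ideal of $R$. Among the generators of $\tE_m(\sigma)$ consider
\[
t_\alpha(v,\xi)\ \text{ with }\xi\in I,\qquad d_{m,\alpha}(v,w,p,\xi)\ \text{ with both entries of $w$ in }I .
\]
We call $\xi$ the \emph{small parameter} in the first case, and $w$ in the second. Let $\hE(\sigma,I)$ be the group generated by the elements of the first kind, and $\tE_m(\sigma,I)$ the group generated by those of both kinds. These groups lie in $G(R,I)$ and contain $x_\alpha(\xi)$ for all $\xi\in\sigma_\alpha\cap I$. In this section and the next, $\EE$ stands for either $\hE$ or $\tE_m$.

\begin{lem}\label{elemnorm}
The group $\EE(\sigma,I)$ is normalised by $T(R)$, $\oW(\sigma)$ and $E(\sigma)$.
\end{lem}

\begin{proof}
Let $\ph_\alpha(y)$ be one of the generators. If $n$ lies in $T(R)$ or $\oW(\sigma)$, then $\up{n}{\ph_\alpha(y)}=\ph_{n\alpha}(\up{\diag(c,1)}{y})$ for some unit $c$. By \eqref{conj} this is again a generator. The same formula handles conjugation by $x_{\pm\alpha}(b)$ with $b\in\sigma_{\pm\alpha}$, because $x_\pm(b)$ preserves $V_\alpha$.

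Now let $\beta\ne\pm\alpha$ and $b\in\sigma_\beta$. The unipotent group scheme with roots $i\alpha+j\beta\in\Phi$, $i\in\Z$, $j>0$, is normalised by $\ph_\alpha(\SL_2)$. Hence
\[
[x_\beta(b),\ph_\alpha(y)]=\prod_\gamma x_\gamma(f_\gamma(y,b)),
\]
where $\gamma$ runs over these roots and $f_\gamma$ is a regular function on $\SL_2\times\mathbb A^1$ over $\Z$. Give $y_{12}$, $y_{21}$, $b$ the weights $\alpha$, $-\alpha$, $\beta$, and give $y_{11},y_{22}$ weight zero. By $T$-equivariance, $f_\gamma$ is an integer combination of monomials of weight $\gamma$. So $f_\gamma(y,b)\in\sigma_\gamma$ by Lemma~\ref{sums}. Also $f_\gamma(y,b)\in I$, since $y\equiv e$ modulo $I$. Thus the commutator lies in $\EE(\sigma,I)$.
\end{proof}

\begin{lem}\label{denominators}
Let $s\in R$. Every generator of $\EE(\sigma R_s,IR_s)$ is obtained from a generator of $\EE(\sigma,I)$ by applying $F_s$ to the parameters and dividing the small parameter by a power of $s$.
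\end{lem}

\begin{proof}
Apply \eqref{scale} with $c$ a high power of $s$, and use $\sigma_\gamma R_s\cap IR_s=(\sigma_\gamma\cap I)R_s$.
\end{proof}

For an $R$-algebra $A$ and a variable $X$ we abbreviate
\[
\EE_X(A)=\EE(\sigma A[X],\,XIA[X]).
\]

\begin{lem}\label{dilation}
Let $s\in R$.
\begin{enumerate}
\item If $h(X)\in\EE_X(R_s)$, then $h(s^NX)\in F_s(\EE_X(R))$ for all large $N$.
\item If $g(X)\in G(R[X])$, $g(0)=e$ and $F_s(g(X))\in\EE_X(R_s)$, then $g(s^NX)\in\EE_X(R)$ for all large $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{denominators} to the ring $R[X]$. Since $\sigma_\gamma[X]\cap XI[X]=X(\sigma_\gamma\cap I)[X]$, the substitution $X\mapsto s^NX$ cancels the denominators of the small parameters. This proves (1).

In (2) we thus find $N_1$ and $g_1\in\EE_X(R)$ with $F_s(g(s^{N_1}X))=F_s(g_1(X))$. In a faithful representation, the entries of $g(s^{N_1}X)-g_1(X)$ are divisible by $X$ and are annihilated by some $s^{N_2}$. They vanish after the substitution $X\mapsto s^{N_2}X$.
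\end{proof}

\section{The proof of Theorem~\ref{normal}}

We use Quillen--Suslin patching, as in \cite{Taddei,Gv}. The theorem is the case $I=R$ of the following statement.

\begin{prop}\label{relnormal}
The group $\EE(\sigma,I)$ is normal in $S(\sigma)$ for every ideal $I$.
\end{prop}

\begin{proof}
Let $g\in S(\sigma)$. Given a generator $t_\alpha(v,\xi)$ or $d_{m,\alpha}(v,w,p,\xi)$ of $\EE(\sigma,I)$, put respectively
\[
h(Y,X)=\up{g}{t_\alpha(v,X\xi)}\quad\text{or}\quad h(Y,X)=\up{g}{d_{m,\alpha}(v+p^mYw,\,Xw,\,p,\,\xi)}.
\]
In both cases $h(Y,0)=e$ and
\begin{equation}\label{cocycle}
h(Y,X+X')=h(Y+X,X')\,h(Y,X).
\end{equation}
We need to show that $h(0,1)\in\EE(\sigma,I)$. Consider
\[
\mathfrak a=\{a\in R: h(Y,aX)\in\EE_X(R[Y])\}.
\]
The substitutions $X\mapsto aX$ and $Y\mapsto Y+aX$ map $\EE_X(R[Y])$ into itself. Together with \eqref{cocycle}, this shows that $\mathfrak a$ is an ideal.

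Let $\M$ be a maximal ideal. By Theorem~\ref{local}(2) and Lemma~\ref{elemnorm}, the element $F_\M(g)$ normalises $\EE_X(R_\M[Y])$, so $F_\M(h)$ belongs to this group. An expression of $F_\M(h)$ in the generators involves finitely many parameters. Hence $F_s(h)\in\EE_X(R_s[Y])$ for some $s\in R\setminus\M$. Lemma~\ref{dilation}(2), applied over $R[Y]$, gives $s^N\in\mathfrak a$ for some $N$. So $\mathfrak a$ lies in no maximal ideal, and $1\in\mathfrak a$. It remains to put $X=1$, $Y=0$.
\end{proof}

We shall use the following consequence several times.

\begin{lem}\label{split}
Let $\eps\colon R\to R$ be a ring endomorphism with $\eps^2=\eps$ and $\eps(\sigma_\alpha)\sub\sigma_\alpha$ for all $\alpha$. Let $I$ be its kernel, and let $g\in G(R)$ satisfy $\eps(g)=e$.
\begin{enumerate}
\item If $g\in E(\sigma)$, then $g$ is a product of elements $\up{x}{x_\gamma(\theta)}$ with $x\in E(\sigma)$ and $\theta\in\sigma_\gamma\cap I$. In particular, $g\in\hE(\sigma,I)$.
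\item If $g\in\hE(\sigma)$, then $g\in\tE_m(\sigma,I)$ for every $m\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{align*}
x_\gamma(\xi)&=x_\gamma(\xi-\eps\xi)\,x_\gamma(\eps\xi),\\
t_\gamma(v,\xi)&=d_{m,\gamma}(\eps v,\,v-\eps v,\,1,\,\xi)\;t_\gamma(\eps v,\,\xi-\eps\xi)\;t_\gamma(\eps v,\eps\xi).
\end{align*}
So in (1) each generator of $E(\sigma)$ is congruent to its image under $\eps$ modulo the normal subgroup generated by the $x_\gamma(\theta)$. In (2) the same holds for the generators of $\hE(\sigma)$ modulo $\tE_m(\sigma,I)$, which is normal in $S(\sigma)$. In both cases $g$ is congruent to $\eps(g)=e$.
\end{proof}

\section{The proof of Theorem~\ref{main}}

There are two difficulties. The subsystem of rank at least $2$ through $\alpha$ varies with the prime ideal, and the hypothesis controls only a power of each element of $\sigma_\alpha\sigma_{-\alpha}$. We deal with both inside $\SL_2$, by means of an auxiliary subgroup that depends additively on an ideal.

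By a \emph{family} we mean a matrix $r(Y,Z)\in\SL(2,\Z[Y,Z_1,\dots,Z_j])$, for any $j$, such that $r(0,Z)=e$. For an ideal $\q$ of a ring $B$, let $P(\q)\le\SL(2,B)$ be generated by the values $r(q,b)$ of all families, where $q\in\q$ and $b\in B^j$. This construction is functorial.

\begin{lem}\label{families}
\begin{enumerate}
\item The group $P(\q_1+\q_2)$ is generated by $P(\q_1)$ and $P(\q_2)$.
\item If $z\in\SL(2,B)$ and $z\equiv e$ modulo $qB$, then $[z,x]\in P(qB)$ for all $x\in E(2,B)$.
\item If $B$ is a domain and $a\ne0$, then $\up{\diag(a,1)}{P(aqB)}\le P(qB)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $r$ is a family, so is $r(Y+Z_0,Z)r(Z_0,Z)^{-1}$. Hence $r(q_1+q_2,b)\in P(\q_1)\,r(q_2,b)$ for $q_i\in\q_i$.

(2) A conjugate of a family by $x_\pm(Z_0)$ is a family, so $E(2,B)$ normalises $P(qB)$. Since $[z,xx']=[z,x]\cdot\up{x}{[z,x']}$, we may assume that $x=t(v,b)$ with $v=(1,0)$ or $(0,1)$. Write $zv=v+qw$. Then $[z,x]=t(v+qw,b)\,t(v,-b)$, which is a value of a family at $Y=q$.

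(3) The lower left entry of $r(Z_0Y,Z)$ is divisible by $Z_0$. So the conjugate of this matrix by $\diag(Z_0,1)$ is a family.
\end{proof}

The next lemma uses a theorem of Stavrova \cite[Corollary~1.2]{Stavrova}: \emph{a simply connected Chevalley group with irreducible root system of rank at least $2$ over $\Z[X_1,\dots,X_n]$ coincides with its elementary subgroup.} The last step of the proof is a standard conjugation argument; compare \cite{Tits,HV}.

\begin{lem}\label{deep}
Let $\Psi\sub\Phi$ be a closed irreducible subsystem of rank at least $2$, and let $\alpha\in\Psi$. There is $k=k(\Psi)\ge1$ such that $\ph_\alpha(P(a^kR))\le E(\sigma)$ for all $a\in\bigcap_{\beta\in\Psi}\sigma_\beta$.
\end{lem}

\begin{proof}
For $\beta\in\Psi$ the map $\ph_\beta$ factors through the simply connected group of type $\Psi$. So for any family $r$ Stavrova's theorem gives $\ph_\beta(r)\in E(\sigma^\Psi)$ over $\Z[Y,Z]$. By Lemma~\ref{split}(1), with $\eps(Y)=0$, the element $\ph_\beta(r)$ is a product of elements $\up{x}{x_\gamma(Y\theta)}$, where $\gamma\in\Psi$ and $x\in E(\sigma^\Psi)$.

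We use this twice. First, specialising an arbitrary family, we get
\[
\ph_\alpha(P(qR))\le\hE(\sigma^\Psi,qR)\quad\text{for all }q\in R.
\]
Second, take the single family $t((Z_1,Z_2),Y)$ and let $\beta$ run over $\Psi$. We obtain a number $l$, depending only on $\Psi$, with the following property. Every generator of $\hE(\sigma^\Psi,qR)$ is a product of elements $\up{x}{x_\gamma(q\theta)}$, where $\gamma\in\Psi$, $\theta\in R$, and $x$ is a product of at most $l$ root elements with roots in $\Psi$.

For $c\in R$ put $U(c)=\langle x_\gamma(c\theta):\gamma\in\Psi,\ \theta\in R\rangle$. We claim that conjugation by $x_\rho(b)$, where $\rho\in\Psi$ and $b\in R$, maps $U(c^4)$ into $U(c)$. For a generator $x_\beta(c^4\theta)$ with $\beta\ne-\rho$ this follows from the Chevalley commutator formula.

Let $\beta=-\rho$. Choose $\delta\in\Psi$ with $\delta\ne\beta$ and $(\beta,\delta)>0$. Let $\gamma=\beta-i\delta$ be the lowest root of the $\delta$-string through $\beta$, so that $1\le i\le3$. Since $\gamma-\delta$ is not a root, the commutator formula for $[x_\gamma(\pm c^{4-i}\theta),x_\delta(c)]$ contains the factor $x_\beta(c^4\theta)$ for a suitable sign. Hence $x_\beta(c^4\theta)$ is a product of generators of $U(c)$ whose roots differ from $\beta$. Their conjugates by $x_{-\beta}(b)$ lie in $U(c)$, and the claim follows.

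For $k=4^l$ we conclude that $\ph_\alpha(P(a^kR))\le U(a)\le E(\sigma)$.
\end{proof}

The following identity is the key step. It plays the part that multiplicativity of Mennicke symbols plays in $\SL_3$, but it takes place in $\SL_2$.

\begin{lem}\label{identity}
Let $B=\Z[\xi,\zeta,\eta]$ be the polynomial ring, let $u=\xi\zeta\eta$, and let $H$ be the group generated by $x_+(\xi B)$ and $x_-(\eta B)$. Then for every $n\ge1$
\[
t((\zeta,\eta),\xi)\in H\cdot P(u^nB)\cdot H .
\]
\end{lem}

\begin{proof}
We calculate over the fraction field of $B$. Put
\[
\mu=\begin{pmatrix}\xi\zeta&0\\0&1\end{pmatrix},\qquad
\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
c=[x_-(\xi\eta),x_+(\zeta)]=\begin{pmatrix}1-u&\zeta u\\-\xi\eta u&1+u+u^2\end{pmatrix}.
\]
We have $c=t((1,\xi\eta),\zeta)\,x_+(-\zeta)$ and $\up{\omega}{c}=[x_+(-\xi\eta),x_-(-\zeta)]$. Formulas \eqref{conj} and \eqref{scale} give
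\begin{align}
\up{\mu}{c}&=t((\zeta,\eta),\xi)\,x_+(-\xi\zeta^2),\label{muc}\\
\up{\mu\omega}{c}&=[x_+(-\xi u),x_-(-1/\xi)]=x_+(-\xi u)\,t((-\xi,1),\zeta\eta).\notag
\end{align}
Since $t((-\xi,1),\zeta\eta)=\up{x_+(-\xi)}{x_-(-\zeta\eta)}$, we see that $\up{\mu\omega}{c}\in H$.

Let $F$ be generated by $x_+(B)$ and $x_-(uB)$. Then $\up{\mu}{F}\le H$. Let $F_0$ be generated by the matrices $t(v,ub)$, where $b\in B$ and $v$ is one of $(1,0)$, $(0,1)$, $(1,1)$. Up to sign, $\omega$ takes these columns to $(0,1)$, $(1,0)$, $(-1,1)$. As $t((\pm1,1),ub)=\up{x_+(\pm1)}{x_-(-ub)}$, both $F_0$ and $\up{\omega}{F_0}$ lie in $F$.

The three matrices $vv^*$ form a basis of the integer matrices of trace zero. So an element of $\SL(2,B)$ that is congruent to $e$ modulo $u^j$, $j\ge1$, is congruent modulo $u^{j+1}$ to a product of three matrices $t(v,u^jb_v)\in F_0$. Starting with $c\equiv e$ modulo $u$, we obtain
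\[
c=fz,\qquad f\in F_0,\qquad z\equiv e\pmod{u^{n+1}}.
\]
By Lemma~\ref{families}(2), $\nu=[z,\omega]$ lies in $P(u^{n+1}B)$. From $z=\nu\cdot\up{\omega}{z}$ we get
\[
c=f\cdot\nu\cdot(\up{\omega}{f})^{-1}\cdot\up{\omega}{c}.
\]
Conjugate this equality by $\mu$. The first, third and fourth factors go into $H$. The second goes into $P(u^nB)$ by Lemma~\ref{families}(3). Now use \eqref{muc}.
\end{proof}

We can now prove Theorem~\ref{main}. Let $\q$ be the ideal generated by all the elements $a^{k(\Psi)}$ of Lemma~\ref{deep}, where $\Psi$ runs over the closed irreducible subsystems of rank at least $2$ containing $\alpha$. By Lemmas~\ref{families}(1) and~\ref{deep},
\[
\ph_\alpha(P(\q))\le E(\sigma).
\]
Let $\p$ be a prime not containing $\sigma_\alpha\sigma_{-\alpha}$. Then $\alpha\in\Delta_\p$. As $\alpha$ is not isolated, its component $\Psi$ in $\Delta_\p$ has rank at least $2$. This component is closed in $\Phi$, and $\bigcap_{\beta\in\Psi}\sigma_\beta\not\sub\p$. Hence $\q\not\sub\p$. It follows that $\sigma_\alpha\sigma_{-\alpha}$ lies in the radical of $\q$.

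Given $\xi\in\sigma_\alpha$ and $v=(\zeta,\eta)\in V_\alpha$, choose $n$ with $(\xi\zeta\eta)^n\in\q$ and specialise Lemma~\ref{identity}. The map $\ph_\alpha$ takes all three factors into $E(\sigma)$. So $t_\alpha(v,\xi)\in E(\sigma)$. The last assertion of the theorem follows from Theorem~\ref{normal}. \qed

\section{The proof of Theorem~\ref{nilpotent}}

We follow Bak's localisation--completion method \cite{Bak,HV}, combined with Stepanov's generic element \cite{Stepanov} as in \cite[\S10]{Gv}. There, denominators are cleared by commutator relations, which requires $(*)$ and the absence of $A_1$-components. Here this is done by the matrices $d_m$.

For $s\in R$ let $\widetilde R_s$ be the direct limit of the $s$-adic completions of the finitely generated subrings of $R$ containing $s$. Let $\widetilde F_s\colon R\to\widetilde R_s$ be the natural map. We need two facts about the Bass--Serre dimension $\delta$; see \cite{Bak,HV} or \cite[\S10]{Gv}.
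\begin{itemize}
\item[(D1)] $\delta(R)\le0$ if and only if $R$ is semilocal.
\item[(D2)] If $0<\delta(R)<\infty$, there are finitely many maximal ideals such that $\delta(\widetilde R_s)<\delta(R)$ for every $s$ outside their union.
\end{itemize}

\begin{lem}\label{semilocal}
If $R$ is semilocal, then $G(\sigma)=T(R)E(\sigma)$, and hence $[G(\sigma),G(\sigma)]\le E(\sigma)$.
\end{lem}

\begin{proof}
Over the finite product of fields $R/J$ the equality holds by definition. Elements of $T(R/J)$ and root elements of the reduced net lift to $T(R)E(\sigma)$. It remains to apply Theorem~\ref{local}(1).
\end{proof}

\begin{lem}\label{continuity}
Let $R$ be Noetherian, $s\in R$ and $m\ge2$. Let $h\in G(R)$ satisfy $F_s(h)\in E(\sigma R_s)$. Then there is $N$ such that $[g,h]\in\tE_m(\sigma)$ for all $g\in S(\sigma)\cap G(R,s^NR)$.
\end{lem}

\begin{proof}
Let $A=R[G]$ be the coordinate ring of $G$ over $R$, and let $\mathbf g\in G(A)$ be the generic element. Let $\eps\colon A\to R\sub A$ be evaluation at $e$, and let $I$ be its kernel. Put
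\[
\tau_\alpha=\{f\in A: f(g)\in\sigma_\alpha\text{ for all }g\in S(\sigma)\}.
\]
This is a net in $A$ with $\eps(\tau_\alpha)=\sigma_\alpha\sub\tau_\alpha$. A vector lies in $L(\tau)$ exactly when its values at all $g\in S(\sigma)$ lie in $L(\sigma)$. Hence $\mathbf g\in S(\tau)$.

By Theorem~\ref{normal}, $F_s([\mathbf g,h])\in\hE(\tau A_s)$. Since $\eps([\mathbf g,h])=e$, Lemma~\ref{split}(2) gives
\[
F_s([\mathbf g,h])\in\tE_m(\tau A_s,IA_s).
\]
By Lemma~\ref{denominators}, this element is a word in generators of $\tE_m(\tau,I)$ whose small parameters have been divided by $s^j$, for some $j$.

Since $R$ is Noetherian, there is $l$ such that $F_s$ is injective on $s^lR$, and hence on $G(R,s^lR)$. By the Artin--Rees lemma there is $N\ge j+l$ with $\sigma_\alpha\cap s^NR\sub s^{j+l}\sigma_\alpha$ for all $\alpha$.

Let $g\in S(\sigma)\cap G(R,s^NR)$. Evaluation at $g$ maps $\tau_\alpha$ into $\sigma_\alpha$, maps $I$ into $s^NR$, and so maps $\tau_\alpha\cap I$ into $s^{j+l}\sigma_\alpha$. Therefore the denominators in our word cancel after evaluation, and $F_s([g,h])=F_s(y)$ for some $y\in\tE_m(\sigma,s^lR)$. Both $[g,h]$ and $y$ lie in $G(R,s^lR)$, so they are equal.
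\end{proof}

The next lemma explains why we let $m$ vary.

\begin{lem}\label{depth}
Suppose that $\sigma$ has no isolated roots, and let $R'\sub R$ be a finitely generated subring. Then $\tE_m(\sigma\cap R')\le E(\sigma)$ for all large $m$, where $\sigma\cap R'$ is regarded as a net in $R'$.
\end{lem}

\begin{proof}
By Theorem~\ref{main}, only the generators $d_{m,\alpha}$ need attention. Fix $\alpha$, and choose finite sets of generators $\xi_i$ of $\sigma_\alpha\cap R'$ and $\eta_j$ of $\sigma_{-\alpha}\cap R'$. Let $A$ be the polynomial ring over $R$ in the variables $p,z,z',a_i,b_j,b_j'$, and put
\[
\xi=\sum\xi_ia_i,\qquad v=\Big(z,\sum\eta_jb_j\Big),\qquad w=\Big(z',\sum\eta_jb_j'\Big).
\]
The extensions of $\sigma$ to $R$-algebras have no isolated roots. So by Theorem~\ref{main}
\[
h(X)=t_\alpha(v+Xw,\,\xi/p)\,t_\alpha(v,-\xi/p)\in E(\sigma A_p[X]).
\]
As $h(0)=e$, Lemma~\ref{split}(1) gives $h(X)\in\hE(\sigma A_p[X],XA_p[X])$. Apply Lemma~\ref{dilation}(1) with $\EE=\hE$ and $s=p$, and put $X=1$. Since $A\to A_p$ is injective, for all large $m$ we get
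\[
d_{m,\alpha}(v,w,p,\xi)=h(p^m)\in\hE(\sigma A)=E(\sigma A).
\]
Every generator $d_{m,\alpha}$ of $\tE_m(\sigma\cap R')$ is the image of this element under an $R$-algebra homomorphism $A\to R$.
\end{proof}

For the rest of this section, $\EE=\tE_m$ with $m$ fixed in case (1) of the theorem, and $\EE=E$ in case (2), where $\sigma$ has no isolated roots.

\begin{lem}\label{loccomp}
Let $g,h\in S(\sigma)$ and $s\in R$. If $\widetilde F_s(g)\in\EE(\sigma\widetilde R_s)$ and $F_s(h)\in E(\sigma R_s)$, then $[g,h]\in\EE(\sigma)$.
\end{lem}

\begin{proof}
The hypotheses are expressed by finite words in generators. Hence they hold over some finitely generated subring $R'\ni s$ with the net $\sigma'=\sigma\cap R'$; here we use that $S(\sigma)\cap G(R')\le S(\sigma')$. In case (2) choose $m$ by Lemma~\ref{depth}. Then in both cases
\[
\EE(\sigma')\le\tE_m(\sigma')\le\EE(\sigma).
\]
Take $N$ from Lemma~\ref{continuity} for $R'$, $\sigma'$, $h$ and $m$. The map $R'\to R'/s^NR'$ factors through the completion, and generators lift along this map. So $g=g_1g_2$ with $g_1\in\tE_m(\sigma')$ and $g_2\in S(\sigma')\cap G(R',s^NR')$. By Lemma~\ref{continuity} and Theorem~\ref{normal},
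\[
[g,h]=\up{g_1}{[g_2,h]}\cdot[g_1,h]\in\tE_m(\sigma').\qedhere
\]
\end{proof}

Put $\Gamma_0(\sigma)=[G(\sigma),G(\sigma)]$ and $\Gamma_{k+1}(\sigma)=[\Gamma_k(\sigma),\Gamma_0(\sigma)]$. These groups are functorial. The theorem asserts that $\Gamma_k(\sigma)\le\EE(\sigma)$ whenever $\delta(R)\le k$. We prove this by induction on $k$, for all rings at once.

For $k=0$ use (D1) and Lemma~\ref{semilocal}. In the induction step we may assume that $\delta(R)=k+1$. Let $g\in\Gamma_k(\sigma)$ and $h\in\Gamma_0(\sigma)$. Let $S$ be the complement of the union of the maximal ideals from (D2). The ring $S^{-1}R$ is semilocal, so by Lemma~\ref{semilocal} there is $s\in S$ with $F_s(h)\in E(\sigma R_s)$. Since $\delta(\widetilde R_s)\le k$, the induction hypothesis gives $\widetilde F_s(g)\in\EE(\sigma\widetilde R_s)$. By Lemma~\ref{loccomp}, $[g,h]\in\EE(\sigma)$. \qed

\section{The proof of Theorem~\ref{sharp}}\label{sec:sharp}

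Let $A=K[X,Y]$, and let $U(2,A)$ be the subgroup of $\SL(2,A)$ generated by all unipotent matrices. Krsti\'c and McCool \cite{KM} proved that $\SL(2,B[Y])/U(2,B[Y])$ has a free quotient of infinite rank whenever $B$ is a domain that is not a field. This applies to $A$. We also need the following well-known fact, which we prove by Cohn's degree argument \cite{Cohn}.

\begin{lem}\label{cohn}
The subgroup $E(2,A)$ is not normal in $\SL(2,A)$.
\end{lem}

\begin{proof}
Write the first column of a matrix from $E(2,A)$ as
\[
c_nx_+(f_n)\cdots c_1x_+(f_1)c_0\cdot(1,0),\qquad c_i\in\SL(2,K),
\]
with $n$ minimal. Then the $f_i$ are not constant and $c_0,\dots,c_{n-1}$ are not upper triangular. By induction, after each multiplication by $x_+(f_i)$ the first entry of the column has larger total degree than the second. So the homogeneous part of highest degree of the whole column is a polynomial multiple of a constant column.

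The column $v=(1+XY,Y^2)$ is unimodular, so $t(v,1)$ is conjugate to $x_+(1)$ in $\SL(2,A)$. The highest part of its first column is $(-XY^3,-Y^4)$. Hence $t(v,1)\notin E(2,A)$.
\end{proof}

Let $\{\pm\alpha\}$ be a component of $\Delta_\p$, and put $\Sigma=\Sigma_\p$, so that $\sigma A=\sigma^\Sigma$. The adjoint group of the reductive quotient of $H_\Sigma$ has a direct factor $\PGL_2$ corresponding to this component. Let $\pi\colon H_\Sigma\to\PGL_2$ be the projection. It kills the generators of $E(\sigma A)$ and $\hE(\sigma A)$ whose roots differ from $\pm\alpha$. The map $\pi\ph_\alpha$ is the natural one, and its kernel on $A$-points is $\{\pm e\}\le E(2,A)$. Consequently, in $\SL(2,A)$,
\[
\ph_\alpha^{-1}(E(\sigma A))=E(2,A),\qquad\ph_\alpha^{-1}(\hE(\sigma A))\le U(2,A).
\]
By Lemma~\ref{chain}, $\ph_\alpha(\SL(2,A))\le G(\sigma A)$. The first assertion of the theorem now follows from Lemma~\ref{cohn}. By \cite{KM}, a subgroup of $G(\sigma A)/\hE(\sigma A)$ maps onto a free group of infinite rank. Such a map splits, which gives the second assertion. \qed

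\section{Two examples}\label{examples}

\subsection{The choice of the Lie algebra}
Let $G$ be simply connected of type $C_l$, let $R=\mathbb F_2[\theta]/(\theta^2)$, and let $\sigma=\sigma^{\{\gamma\}}$ for a long root $\gamma$. Then $\hE(\sigma)=x_\gamma(R)$. The root $\gamma$ takes even values on the coroot lattice and $\theta^2=0$, so $x_{-\gamma}(\theta)\in S_0(\sigma)$. However,
\[
\up{x_{-\gamma}(\theta)}{x_\gamma(1)}=\ph_\gamma\begin{pmatrix}1+\theta&1\\0&1+\theta\end{pmatrix}\notin x_\gamma(R).
\]
So $\hE(\sigma)$ is not normal in $S_0(\sigma)$.

\subsection{The normal closure of $E(2,R)$ is not enough}
Let $\mathcal N$ be the normal closure of $E(2,R)$ in $\SL(2,R)$. The suggestion recorded in \cite[\S2.7]{Gv} would imply that, under $(*)$, the group $E'$ generated by $E(\sigma)$ and all $\ph_\alpha(\mathcal N)$, $\alpha\in\Delta$, is normal in $S(\sigma)$. We show that this can fail.

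Let $G=\mathrm{PGSp}_4$, let $\Delta=\{\pm\alpha,\pm\beta\}$ be the set of long roots, and let $\sigma=\sigma^\Delta$. Condition $(*)$ holds, with structure constants $\pm1$. Take
\[
R=\Z[\sqrt{-5}],\qquad y=\begin{pmatrix}2&1+\sqrt{-5}\\1-\sqrt{-5}&2\end{pmatrix}.
\]
The entries of each column of $y$ generate the same nonprincipal ideal, and its square is generated by $\det y=-2$. So for every $\p$ the matrix $y$ is a scalar multiple of an element of $\GL(2,R_\p)$. Hence the similitude $y\oplus y$ of the sum of two hyperbolic planes defines an element $g\in G(\sigma)$, and $\up{g}{\ph_\alpha(x)}=\ph_\alpha(\up{y}{x})$. Here $E'=\ph_\alpha(\mathcal N)\ph_\beta(\mathcal N)$ and $-e\in\mathcal N$. If $g$ normalised $E'$, we would therefore have $\up{y}{x_+(R)}\le\mathcal N$.

The class number of $R$ is $2$, so $\SL(2,R)$ has two cusps. The groups $x_+(R)$ and $\up{y}{x_+(R)}$ have finite index in their stabilisers. Serre \cite[\S3]{Serre} proved that, for a ring of imaginary quadratic integers with units $\pm1$, the cusp stabilisers span a subspace of $\SL(2,R)^{\mathrm{ab}}\otimes\Q$ whose dimension is the class number. On the other hand, the image of $\mathcal N$ in this space lies in the span of $x_+(1)$ and $x_+(\sqrt{-5})$. The first of these vanishes, because $\SL(2,\Z)^{\mathrm{ab}}$ is finite. So $\mathcal N$ spans a subspace of dimension at most $1$ and cannot contain both groups. Thus $E'$ is not normal in $S(\sigma)$.

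\end{document}
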